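\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The double series for Schur partitions]{A direct proof of the double series for Schur partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the double series of Andrews, Bringmann, and Mahlburg for the generating function of Schur partitions. Once a lower bound on the parts is built into the series, it satisfies, term by term, the recurrence obtained by deleting the smallest part. The proof needs no staircase bijection, no infinite product, and no $q$-series identity. It also yields the double series for G\"ollnitz-Gordon and G\"ollnitz partitions.
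\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $|\lambda|$ for the sum of the parts of a partition $\lambda$, and $\ell(\lambda)$ for their number. We call $\lambda$ a {\it Schur partition} if its parts differ by at least $3$ and no two consecutive multiples of $3$ both occur. For $k \geq 0$, let
\begin{equation*}
f_k := \sum_{\lambda} x^{\ell(\lambda)} q^{|\lambda|},
\end{equation*}
where $\lambda$ runs over the Schur partitions whose parts all exceed $k$, including the empty partition. Schur \cite{Sch26} showed that $f_0$ is an infinite product when $x=1$. For general $x$, Andrews, Bringmann, and Mahlburg expressed $f_0$ as a double series. Their result, Theorem 1.1 of \cite{ABM15}, is the case $k=0$ of the following.

\begin{theorem}
\label{T:Schur}
For every $k \geq 0$,
\begin{equation*}
f_k = \sum_{m,n \geq 0} \frac{(-1)^n x^{m+2n} q^{3n(3n+2m) + \frac{m(3m-1)}{2}}}{(q;q)_m (q^6;q^6)_n} \, q^{km + 6 \lfloor k/3 \rfloor n}.
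\end{equation*}
\end{theorem}

The purpose of this note is the proof. The extra factor is what makes it short: raising $k$ by one multiplies a term by $q^m$ or by $q^{m+6n}$, and the resulting differences $1-q^m$ and $1-q^{6n}$ cancel against the denominator.

\begin{remark*}
There are two proofs of the case $k=0$ in \cite{ABM15}. The analytic one (Section 4.1 there) quotes a $q$-difference equation from \cite{And68}, raises its order, and matches it with a recurrence extracted from a system of seven linear equations. The combinatorial one (Section 3.1 there) is the simplest earlier proof that we know. It removes a staircase from each partition, generates what remains by an infinite product, rewrites that product, expands it by two identities of Euler, and restores the staircase one power of $x$ at a time.

Our proof has none of these stages. Its only calculations are the two cancellations that one would make anyway in proving Euler's two identities by functional equations. We make them in the double series itself, so the staircase and the products never arise. The staircase argument does retain the advantage of discovering the series, which we only verify.
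\end{remark*}

\begin{remark*}
The ingredients are not new. Comparing smallest part recurrences with shifts of a multiple series is the method of Andrews \cite{And74}. Relations like those in Lemma \ref{L:shift} were used systematically by Chern \cite{Che20} and by K{\i}l{\i}\c{c} and Kur\c{s}ung\"oz \cite{KK25}, and a version for coefficients is Lemma 2.2 of \cite{ABM15}. The idea of subtracting the forbidden pair $(3,6)$ appears in Section 4.1 of \cite{ABM15}. What we add is the observation that, if the lower bound moves by one at a time and the recurrence is written with this subtraction, then the two sides agree without any elimination.

For triple series that generate Schur partitions, see \cite{AG95, ACL22, Kur21}. Those of Andrews, Chern, and Li \cite{ACL22} also allow restrictions on the smallest part, and are proved with computer algebra.
\end{remark*}

The argument does not depend on the modulus. Fix integers $1 \leq r \leq d$. Let $g_k$ be defined like $f_k$, but for the partitions whose parts differ by at least $d$, and in which $j$ and $j+d$ never both occur when $j \equiv r \pmod{d}$.

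\begin{theorem}
\label{T:general}
For every $k \geq 0$, with $b_k := \lfloor (k+d-r)/d \rfloor$,
\begin{equation*}
g_k = \sum_{m,n \geq 0} \frac{(-1)^n x^{m+2n} q^{d \binom{m+2n}{2} + dn(n-1) + m + 2rn}}{(q;q)_m (q^{2d};q^{2d})_n} \, q^{km + 2d b_k n}.
\end{equation*}
\end{theorem}

\begin{remark*}
For $k=0$ and $(d,r) = (2,2)$ or $(2,1)$, the exponent of $q$ is $m^2+4mn+6n^2$ or $m^2+4mn+6n^2-2n$, respectively. These are the series for G\"ollnitz-Gordon and G\"ollnitz partitions in Theorem 1.2 of \cite{ABM15}. The staircase method can also be applied for general $d$, $r$, and $k$, and we claim no novelty for the formula.
\end{remark*}

Section \ref{S:series} fixes notation and records two relations for the double series. Both theorems are proved in Section \ref{S:proofs}. Section \ref{S:further}, which the proofs do not use, connects our recurrence with earlier $q$-difference equations.

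\section{Basic properties of the double series}
\label{S:series}

We work with formal power series in $\Z[x][[q]]$, and write $(z;q)_n := \prod_{j=0}^{n-1}(1-zq^j)$. Let $t(m,n)$ be the summand in Theorem \ref{T:Schur} for $k=0$. For integers $a,b \geq 0$, put
\begin{equation*}
F(a,b) := \sum_{m,n \geq 0} t(m,n) \, q^{am+6bn}.
\end{equation*}

\begin{lemma}
\label{L:shift}
For all $a,b \geq 0$,
\begin{align}
\label{E:shiftm}
F(a,b) - F(a+1,b) &= x q^{a+1} F(a+3,b+1), \\
\label{E:shiftn}
F(a,b) - F(a,b+1) &= -x^2 q^{6b+9} F(a+6,b+3).
\end{align}
\end{lemma}

\begin{proof}
The two differences multiply the summand by $1-q^m$ and $1-q^{6n}$, which removes the terms with $m=0$ and $n=0$, respectively. Replace $m$ by $m+1$ in the first and $n$ by $n+1$ in the second, and note that
\begin{align*}
\left(1-q^{m+1}\right) t(m+1,n) &= x q^{3m+6n+1} \, t(m,n), \\
\left(1-q^{6n+6}\right) t(m,n+1) &= -x^2 q^{6m+18n+9} \, t(m,n). \qedhere
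\end{align*}
\end{proof}

\section{Smallest part arguments}
\label{S:proofs}

\subsection{Proof of Theorem \ref{T:Schur}}
\label{S:proofs:Schur}

We must show that $f_k$ equals $F_k := F(k,\lfloor k/3 \rfloor)$. Both satisfy, for $k \geq 1$, the recurrence
\begin{equation}
\label{E:rec}
X_{k-1} - X_k = x q^k X_{k+2} -
\begin{cases}
x^2 q^{2k+3} X_{k+6} & \text{if } 3 \mid k, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

For the partitions, $f_{k-1}-f_k$ counts those with smallest part $k$. They arise by adjoining $k$ to a Schur partition with parts exceeding $k+2$. When $3 \mid k$ we must discard the results that contain $k+3$, and these consist of $k$, $k+3$, and a Schur partition with parts exceeding $k+6$. This gives \eqref{E:rec}.

For the series, let $b := \lfloor (k-1)/3 \rfloor$. By \eqref{E:shiftm},
\begin{equation*}
F_{k-1} - F(k,b) = x q^k F_{k+2}.
\end{equation*}
If $3 \nmid k$, then $F(k,b) = F_k$. If $3 \mid k$, then $k = 3b+3$, and \eqref{E:shiftn} reads
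\begin{equation*}
F(k,b) - F_k = -x^2 q^{2k+3} F_{k+6}.
\end{equation*}
In either case we obtain \eqref{E:rec}.

Finally, fix $M \geq 1$. For $k \geq M$, both $f_k$ and $F_k$ are $1$ modulo $q^M$. Since \eqref{E:rec} expresses $X_{k-1}$ through terms of larger index, downward induction gives $f_k \equiv F_k \pmod{q^M}$ for all $k \geq 0$. As $M$ is arbitrary, $f_k = F_k$. \qed

\subsection{Other moduli and the proof of Theorem \ref{T:general}}

Let $s(m,n)$ be the summand in Theorem \ref{T:general} for $k=0$, where $b_0=0$. Put
\begin{equation*}
G(a,b) := \sum_{m,n \geq 0} s(m,n) \, q^{am+2dbn}, \qquad G_k := G(k,b_k).
\end{equation*}
Raising $m$ by one adds $dm+2dn+1$ to the exponent of $q$ in the numerator of $s(m,n)$, and raising $n$ by one adds $2dm+6dn+2r+d$. The cancellations of Lemma \ref{L:shift} therefore give
\begin{align}
\label{E:Gm}
G(a,b) - G(a+1,b) &= x q^{a+1} G(a+d,b+1), \\
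\label{E:Gn}
G(a,b) - G(a,b+1) &= -x^2 q^{2(r+db)+d} G(a+2d,b+3).
\end{align}
For $k \geq 1$, consider the recurrence
\begin{equation}
\label{E:recd}
X_{k-1} - X_k = x q^k X_{k+d-1} -
\begin{cases}
x^2 q^{2k+d} X_{k+2d} & \text{if } k \equiv r \pmod{d}, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
It holds for $g_k$: we adjoin $k$ to a partition with parts exceeding $k+d-1$, and when $k \equiv r \pmod d$ we discard the results consisting of $k$, $k+d$, and a partition with parts exceeding $k+2d$.

To verify it for $G_k$, let $b := b_{k-1}$. Since $b_{k+d-1} = b+1$, equation \eqref{E:Gm} gives $G_{k-1} - G(k,b) = xq^k G_{k+d-1}$. If $k \not\equiv r \pmod d$, then $G(k,b) = G_k$. Otherwise $k = r+db$, $b_k = b+1$, and $b_{k+2d} = b+3$, so \eqref{E:Gn} gives $G(k,b) - G_k = -x^2 q^{2k+d} G_{k+2d}$. This proves \eqref{E:recd}.

Because $r + db_k > k$, every term of $G_k$ with $(m,n) \neq (0,0)$ is divisible by $q^{k+1}$. Thus $g_k \equiv G_k \equiv 1 \pmod{q^{k+1}}$, and the downward induction of Section \ref{S:proofs:Schur} shows that $g_k = G_k$. \qed

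\section{Further remarks and questions}
\label{S:further}

\begin{enumerate}

\item
The analytic proof in \cite{ABM15} arrives at a third order $q$-difference equation, although $f_0$ satisfies one of second order, and its authors remark on this. Recurrence \eqref{E:rec} shows where the extra order comes from. Define an operator by $(Th)(x) := x\,h(xq^3)$. Since $F_{k+3}(x) = F_k(xq^3)$, the cases $k=1,2,3$ of \eqref{E:rec} combine to give
\begin{equation*}
(1-qT)(1-q^2T)(1-q^3T) F_0 = (1-q^6T^2) F_3,
\end{equation*}
which is the third order equation. The operator $1-q^3T$ is injective and is a factor of both sides. Cancelling it leaves
\begin{equation*}
F_0(x) = \left(1+xq+xq^2\right) F_0\left(xq^3\right) + xq^3\left(1-xq^3\right) F_0\left(xq^6\right),
\end{equation*}
the second order equation of \cite{And68}.

\item
The sign $(-1)^n$ in Theorem \ref{T:Schur} corresponds to the subtraction in \eqref{E:rec}. Kur\c{s}ung\"oz \cite{Kur21} found a triple series for $f_0$ whose terms are all positive. We do not know whether it has an equally short term by term verification.

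\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AG95}
K. Alladi and B. Gordon, \emph{Schur's partition theorem, companions, refinements and generalizations}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1591--1608.

\bibitem{And68}
G. Andrews, \emph{On partition functions related to Schur's second partition theorem}, Proc. Amer. Math. Soc. \textbf{19} (1968), 441--444.

\bibitem{And74}
G. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 4082--4085.

\bibitem{ABM15}
G. Andrews, K. Bringmann, and K. Mahlburg, \emph{Double series representations for Schur's partition function and related identities}, J. Combin. Theory Ser. A \textbf{132} (2015), 102--119; arXiv:1405.3345.

\bibitem{ACL22}
G. Andrews, S. Chern, and Z. Li, \emph{Linked partition ideals and the Alladi--Schur theorem}, J. Combin. Theory Ser. A \textbf{189} (2022); arXiv:2110.13247.

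\bibitem{Che20}
S. Chern, \emph{Linked partition ideals, directed graphs and $q$-multi-summations}, Electron. J. Combin. \textbf{27} (2020); arXiv:1907.06363.

\bibitem{KK25}
Y. C. K{\i}l{\i}\c{c} and K. Kur\c{s}ung\"oz, \emph{Finding systems of functional equations for Andrews-Gordon type series}, arXiv:2501.03189.

\bibitem{Kur21}
K. Kur\c{s}ung\"oz, \emph{Andrews-Gordon type series for Schur's partition identity}, Discrete Math. \textbf{344} (2021); arXiv:1812.10039.

\bibitem{Sch26}
I. Schur, \emph{Zur additiven Zahlentheorie}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

\end{thebibliography}

\end{document}
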